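# Causal inference in additive structural equation models with feedback and hidden confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which features of a nonlinear causal system can be recovered from one observational distribution when the system may contain feedback loops and hidden confounders. For additive noise models with feedback, Mooij, Janzing, Heskes and Schölkopf proved generic identifiability for two variables with independent Gaussian errors, which left larger and confounded systems open. We solve the problem for additive mechanisms and Gaussian errors, with any number of variables, any directed graph and any nonsingular error covariance. The main theorem states that two additive diffeomorphisms which transform the same random vector into a standard Gaussian differ by a constant orthogonal matrix. It yields (A) all models that generate a given distribution, (B) an exact criterion for the existence of an acyclic explanation and, under a linear independence condition, (C) the directed graph and the list of identifiable equations. Unknown monotone transformations of the variables are covered as well. We also give a consistent score-based estimator of the graph and extend the identifiability results to a dense class of non-Gaussian error distributions.

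## 1. Introduction

Genes regulate each other, prices and quantities are set jointly, and few studies record all common causes of the variables they measure. Feedback and hidden confounding are therefore common in applications of causal inference; see [3] for the foundations and [15] for a recent review.

When experiments are unavailable, the first question is whether the joint distribution determines the causal model. For acyclic models without confounding, nonlinearity is a well-understood source of identifiability [9, 16]. The proofs use a last variable in the causal ordering, whose error is independent of all other variables. With feedback there may be no last variable. With confounding, the error of a last variable need not be independent of the others.

Our starting point is an idea of Rothenhäusler, Ernest and Bühlmann [17]. They encode an acyclic unconfounded model by the map that sends the observations to the standardized errors, and show that equivalent models have maps that differ by a constant rotation. This statement still makes sense for models with cycles and correlated errors. We prove that it remains true for them, and derive their identifiability theory from it.

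Section 1.1 sets up the problem, Section 1.2 describes earlier results and Section 1.3 lists ours.

### 1.1. Problem description and important concepts

Let $X=(X_1,\dots,X_p)$ have distribution $\mathbb P$, and let $D$ be a directed graph on $\{1,\dots,p\}$ without self-loops. Directed cycles, including those of length two, are allowed. We write $|D|$ for the number of edges, and $\mathrm{pa}(j)$ and $\mathrm{ch}(j)$ for the parents and children of $j$. The set $S_j=\{j\}\cup\mathrm{pa}(j)$ is the *family* of $j$. A *causal ordering* of an acyclic graph is a permutation $\sigma$ that increases along every edge.

The Jacobian of a map $F$ is $\mathrm DF$, the standard basis vectors are $e_j$, and $A^t$ is the transpose of $A$. We call $F:\mathbb R^p\to\mathbb R^p$ an *additive diffeomorphism* if it is bijective, $\mathrm DF$ is everywhere invertible, and
$$F(x)=\gamma_1(x_1)+\dots+\gamma_p(x_p),\qquad \gamma_i\in C^2(\mathbb R,\mathbb R^p).$$
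The $i$th column of $\mathrm DF$ is then $\partial_iF=\gamma_i'(x_i)$, a function of $x_i$ alone.

#### 1.1.1. Main focus: ASEMs

An *additive structural equation model with Gaussian errors (ASEM)* with graph $D$ is a system
$$X_j=\mu_j+\sum_{i\in\mathrm{pa}(j)}f_{j,i}(X_i)+\varepsilon_j,\quad j=1,\dots,p,\qquad \varepsilon\sim\mathcal N(0,\Sigma).\tag{1.1}$$
Here $f_{j,i}\in C^2(\mathbb R)$, $f_{j,i}(0)=0$, $f_{j,i}\not\equiv0$, and $\Sigma$ is any positive definite matrix. The off-diagonal entries of $\Sigma$ represent hidden Gaussian confounders that act linearly. Their number and their targets are unrestricted.

In a *post-nonlinear ASEM*, the left-hand side of (1.1) is replaced by $g_j(X_j)$, where $g_j\in C^2(\mathbb R)$, $g_j(0)=0$ and $g_j'$ has no zero. ASEMs are the case $g_j(t)=t$.

The *residual map* of the model is
$$R(x)_j=g_j(x_j)-\sum_{i\in\mathrm{pa}(j)}f_{j,i}(x_i).$$
As part of the definition, we require $R$ to be a diffeomorphism of $\mathbb R^p$. The equations then have the unique solution $X=R^{-1}(\mu+\varepsilon)$. For an ASEM the requirement holds whenever $D$ is acyclic or $x\mapsto x-R(x)$ is a contraction. Since $R$ determines the graph and all the functions, we identify a model with the triple $(R,\mu,\Sigma)$.

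#### 1.1.2. Main task: finding all ASEMs that generate $\mathbb P$

Given one model that generates $\mathbb P$, we want to list all others. Three questions are of particular interest. Can hidden confounding imitate a feedback loop? Is the graph determined when every pair of variables may be confounded? Which causal effects are then determined, although no valid instrument is available?

### 1.2. Related work

#### 1.2.1. Acyclic models without confounding

With independent errors and only nonlinear edge functions, the graph is identifiable among acyclic graphs [9, 16], and it can be estimated by maximum likelihood [5]. Post-nonlinear models are studied in [21]. The work closest to ours in method is [17], which allows both linear and nonlinear edges. The rotation viewpoint, the relation $\mathcal V$ of Section 2.2 and the linear independence condition of Section 2.3 all come from that paper.

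#### 1.2.2. Models with feedback

Equivalent linear Gaussian models can be described through rotations [8]. For independent non-Gaussian errors, equivalent linear models arise by permuting the equations [10]; latent variables are added in [6].

For nonlinear additive noise models, the closest result is [14, Theorem 1]. It treats $p=2$ with independent Gaussian errors under a contraction condition. The graph is shown to be identifiable, except for affine models and for a family described by a differential equation. We know of no published extension to more variables or to correlated errors.

#### 1.2.3. Nonlinear models with hidden confounding

Acyclic models are treated in [12], in [1] under the assumption that adjacent variables are not confounded, and in [11] for correlated Gaussian errors under a sublinear growth condition. The models of [1, 11] permit interactions between parents, so they are not special cases of ours. Cycles and correlated Gaussian errors are combined in [18], where the guarantee is recovery up to interventional Markov equivalence.

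In econometrics, nonlinear simultaneous equations have been identified up to an orthogonal matrix [7], building on [13]. Those results use variation in lagged or exogenous variables, which is absent here.

### 1.3. Our contribution

We answer the questions of Section 1.1.2 as follows.

- **(A) A functional characterization** (Section 2.1). All ASEMs and post-nonlinear ASEMs that generate $\mathbb P$ arise from any one of them by taking constant linear combinations of its equations. For ASEMs, the admissible coefficients solve an explicit linear system. For $p=2$ this also shows that the exceptional family of [14] has no nonlinear member.
- **(B) A characterization via causal orderings** (Section 2.2). An acyclic ASEM, with any confounding, generates $\mathbb P$ exactly when a certain relation determined by $\mathbb P$ has no cycle.
- **(C) A graphical characterization** (Section 2.3). Under a linear independence condition, the true graph is contained in the graph of every equivalent ASEM. Inclusions between parent sets decide exactly which equations are identifiable.

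Results (A) and (B) need no faithfulness, genericity, growth or moment condition. Section 3 gives a consistent estimator of the graph, and Section 4 treats errors that are mixtures of Gaussians.

We do not treat arbitrary error distributions or interactions between parents. With interactions, the main theorem is false (Example 2.2).

## 2. Characterization of ASEMs

We begin with the functional characterization, from which the other two follow. All proofs are in the Appendix.

### 2.1. Functional characterization

#### 2.1.1. Equivalent models are rotations of each other

For a model $(R,\mu,\Sigma)$, the map $F=\Sigma^{-1/2}(R-\mu)$ is an additive diffeomorphism with $F(X)\sim\mathcal N(0,\mathrm{Id})$. Our main result says that such a map is essentially unique.

**Theorem 2.1 (Uniqueness up to rotation).** *Let $F$ and $G$ be additive diffeomorphisms of $\mathbb R^p$, and let $X$ be a random vector such that both $F(X)$ and $G(X)$ have distribution $\mathcal N(0,\mathrm{Id})$. Then $G=OF$ for a constant orthogonal matrix $O$.*

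The case in which both Jacobians are triangular with constant diagonal, each for some order of the variables, is due to [17]. In terms of structural equations, the theorem reads as follows.

**Theorem 2.2 (All equivalent models).** *Let $\mathbb P$ be generated by a post-nonlinear ASEM $(R,\mu,\Sigma)$. The post-nonlinear ASEMs that generate $\mathbb P$ are exactly the triples*
$$(AR,\ A\mu,\ A\Sigma A^t),$$
*where $A$ is invertible and the diagonal entries of $A\,\mathrm DR$ have no zeros. Such a triple is an ASEM if and only if these entries are identically one. If $(R,\mu,\Sigma)$ is itself an ASEM, this condition is*
$$A_{jj}-\sum_{k\in\mathrm{ch}(j)}A_{jk}f_{k,j}'(t)=1\qquad\text{for all } j \text{ and all } t\in\mathbb R.\tag{2.1}$$

To restrict attention to models without confounding, one adds the condition that $A\Sigma A^t$ be diagonal. For two variables we obtain the following.

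**Corollary 2.1.** *Let $p=2$ and let $\mathbb P$ be generated by an ASEM.*

*(a) If both edges are present and nonlinear, no other ASEM generates $\mathbb P$.*

*(b) If at least one edge is nonlinear and the errors are independent, no other ASEM with independent errors generates $\mathbb P$.*

Additivity is no restriction when $p=2$. Part (b) thus removes the nonlinear exceptions of [14]. Part (a) identifies both mechanisms and the error covariance of a confounded loop.

#### 2.1.2. Intuition on the functional characterization

Computing the density of $X$ from $F$ and from $G$ gives
$$\exp\Big(\frac{\|F(x)\|^2-\|G(x)\|^2}{2}\Big)=\frac{|\det\mathrm DF(x)|}{|\det\mathrm DG(x)|}.\tag{2.2}$$
In [17] the determinants are constant, and an induction along a causal ordering finishes the proof. Here the determinants vary and there is no ordering. Moreover, no local argument can suffice. For $p=1$, with $\Phi$ the normal distribution function, $F(x)=x$ and $G(x)=\Phi^{-1}(\Phi(x)+c)$ satisfy (2.2) wherever $G$ is defined.

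We use two other tools. First, both the exponent and the determinants in (2.2) are finite sums of products of univariate functions. Because the exponential function is not algebraic, this forces the exponent to have no interaction terms. Second, Gaussian integration by parts expresses each marginal density of $X$ through $F$, and also through $G$. Comparing the two expressions supplies the global information. A dimension count then shows that the part of $F$ not shared with $G$ has a component that depends on a single variable, and a scalar differential equation rules this out.

### 2.2. Characterization via causal orderings

Following [17], put
$$\mathcal V=\{(i,j):\ e_j^t(\mathrm DR)^{-1}\partial_i^2R\not\equiv0\}.$$
The expression is unchanged when $R$ is replaced by $AR$. By Theorem 2.2, $\mathcal V$ therefore depends only on $\mathbb P$. In our setting it may contain cycles, including pairs $(i,i)$.

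**Theorem 2.3 (Acyclic explanations).** *Let $\mathbb P$ be generated by a post-nonlinear ASEM and let $\sigma$ be a permutation.*

*(a) An acyclic post-nonlinear ASEM with causal ordering $\sigma$ generates $\mathbb P$ if and only if $\sigma(i)\le\sigma(j)$ for all $(i,j)\in\mathcal V$.*

*(b) An acyclic ASEM with causal ordering $\sigma$ generates $\mathbb P$ if and only if $\sigma(i)<\sigma(j)$ for all $(i,j)\in\mathcal V$.*

A cycle of length at least two in $\mathcal V$ thus certifies feedback that cannot be imitated by any combination of Gaussian confounding and monotone changes of scale.

### 2.3. Graphical characterization

To identify the graph itself, we need to exclude cancellations between the effects of one variable on its children.

**Assumption 2.1.** For each $i$, the functions $g_i'$ and $f_{j,i}'$, $j\in\mathrm{ch}(i)$, are linearly independent.

For an ASEM, this says that the functions $f_{j,i}''$, $j\in\mathrm{ch}(i)$, are linearly independent. It places no restriction on $D$ or $\Sigma$. Define a strict partial order on the nodes by
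$$k\prec j\quad\Longleftrightarrow\quad \{k\}\cup\mathrm{pa}(k)\subseteq\mathrm{pa}(j).$$

**Theorem 2.4 (The graph and the equations).** *Let $\mathbb P$ be generated by an ASEM $(R,\mu,\Sigma)$ with graph $D$ that satisfies Assumption 2.1.*

*(a) The graph of every ASEM that generates $\mathbb P$ contains $D$. It equals $D$ if and only if that ASEM satisfies Assumption 2.1.*

*(b) The ASEMs with graph $D$ that generate $\mathbb P$ are exactly the triples $(AR,A\mu,A\Sigma A^t)$ in which $A$ has unit diagonal and $A_{jk}=0$ unless $k=j$ or $k\prec j$. They all share the $j$th equation if and only if there is no $k\prec j$.*

*(c) Exactly one of the models in (b) has uncorrelated $j$th and $k$th errors for all $k\prec j$.*

Among ASEMs that satisfy Assumption 2.1, the graph is therefore always identifiable. The whole model is identifiable if $\prec$ is empty, as it is for a directed cycle of any length. By (c), it is also identifiable if adjacent variables are known to be unconfounded.

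The theorem extends to causal effects. An intervention on a set $I$ fixes $X_I$ and keeps the equations with $j\notin I$. Suppose there are no $k\in I$ and $j\notin I$ with $k\prec j$. Then every matrix in (b) recombines the retained equations invertibly among themselves. The intervened systems have the same solutions, so the interventional distribution is identifiable whenever it is well defined.

**Example 2.1.** Take $1\to2\to3$ with two nonlinear edges and all errors correlated. The only relation is $1\prec2$. Hence $f_{2,1}$ is determined up to a linear term, while $f_{3,2}$ is determined completely. The effect of $X_2$ on $X_3$ is identifiable, although $X_1$ is not a valid instrument and the graph is not known in advance.

When the scales $g_j$ are unknown, one must also find out which equation belongs to which variable.

**Theorem 2.5 (Post-nonlinear models).** *Let $\mathbb P$ be generated by a post-nonlinear ASEM with graph $D$ that satisfies Assumption 2.1. Let $\tilde D$, with families $\tilde S_j$, be the graph of any post-nonlinear ASEM that generates $\mathbb P$. Then $|\tilde D|\ge|D|$. If equality holds, then $\tilde S_j=S_{\tau(j)}$ for a permutation $\tau$ whose nontrivial cycles are directed cycles of $D$. In particular, if $D$ is acyclic, it is the unique graph with the fewest edges.*

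This ambiguity is of the same type as the one found in [10] for linear non-Gaussian models.

### 2.4. Understanding the role of the assumptions

For acyclic unconfounded models, nonlinearity of all edges is enough to identify the graph [16]. With feedback it is not. Nor can additivity be dropped from Theorem 2.1.

**Example 2.2.** Let $J_1,J_2,J_3$ be the matrices of left multiplication by the imaginary quaternion units on $\mathbb R^4$. They are anticommuting, skew-symmetric signed permutation matrices with $J_1J_2=J_3$. Their supports partition the off-diagonal positions. Let $\delta=1/10$.

(a) Consider $X=\delta J_1\tanh(X)+\varepsilon$ with $\varepsilon\sim\mathcal N(0,\mathrm{Id})$, where $\tanh$ acts coordinatewise. This ASEM has four edges. Multiplying its equations by $A=\mathrm{Id}+\delta(J_2+J_3)$ gives
$$X=-\delta(J_2+J_3)X+\delta(J_1+\delta J_2-\delta J_3)\tanh(X)+A\varepsilon ,$$
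an ASEM with twelve edges. Since $AA^t=(1+2\delta^2)\mathrm{Id}$, both models have independent errors. Both are contractive and have only nonlinear edges.

(b) Let $X_0\sim\mathcal N(0,1)$ and
$$X=\delta(\cos(X_0)J_1+\sin(X_0)J_2)X+\varepsilon,$$
where $\varepsilon\sim\mathcal N(0,(1+\delta^2)\mathrm{Id})$ is independent of $X_0$. For every $x_0$, the matrix $\mathrm{Id}-\delta(\cos(x_0)J_1+\sin(x_0)J_2)$ is $\sqrt{1+\delta^2}$ times an orthogonal matrix. Hence $(X_0,X)$ is standard Gaussian. It is mapped to a standard Gaussian both by the identity and by the standardized residual map of this model, which is nonlinear.

## 3. Score-based estimation of the graph

Theorem 2.4(a) suggests choosing the smallest graph that attains the maximal likelihood. We adapt the Gaussian score of [5, 17] by including the Jacobian and a full covariance matrix, as in the likelihoods of [14, 18].

Fix $p$ and $M\ge1$. Let $\mathcal R_M$ consist of the residual maps of ASEMs for which:

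- the operator norms of $\mathrm DR(x)$ and $\mathrm DR(x)^{-1}$ are at most $M$ for all $x$;
- every $f_{j,i}''$ is bounded by $M$ and is $M$-Lipschitz.

The score of $R\in\mathcal R_M$ is
$$s(R)=\tfrac12\log\det\mathrm{Cov}(R(X))-\mathbb E\log|\det\mathrm DR(X)|.$$
Let $s_n(R)$ be the same quantity under the empirical distribution of $n$ independent observations. Define
$$\hat D_n\in\operatorname*{argmin}_{D'}\Big(\inf\{s_n(R):R\in\mathcal R_M\text{ has graph contained in }D'\}+\lambda_n|D'|\Big),$$
where $D'$ ranges over all directed graphs without self-loops.

**Theorem 3.1.** *Let $\mathbb P$ be generated by an ASEM with graph $D$ and residual map in $\mathcal R_M$ that satisfies Assumption 2.1. If $\lambda_n\to0$ and $\sqrt n\lambda_n\to\infty$, then $\hat D_n=D$ with probability tending to one.*

The theorem concerns the global minimizer. We make no claim about the cost of computing it.

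## 4. Non-Gaussian errors

Theorem 2.1 can also be applied to a single component of a mixture. Let $F$ be a real-analytic additive diffeomorphism with
$$F(X)\sim\sum_{k=1}^Kw_k\,\mathcal N(\theta_k,\Sigma_k),$$
where $w_k>0$ and the $\Sigma_k$ are positive definite. We call this representation of $\mathbb P$ *separated* if, for all $k\ne k'$, the matrix
$$\mathrm DF(x)^t(\Sigma_k^{-1}-\Sigma_{k'}^{-1})\,\mathrm DF(x)$$
is non-diagonal for some $x$.

For $p\ge2$ and fixed $F$, separation fails only if some $\Sigma_k^{-1}-\Sigma_{k'}^{-1}$ lies in a fixed proper subspace of the symmetric matrices. Finite Gaussian mixtures are weakly dense among all distributions on $\mathbb R^p$, and therefore so are the separated ones.

**Theorem 4.1.** *Let $F$ and $G$ be real-analytic additive diffeomorphisms such that $F(X)$ and $G(X)$ are Gaussian mixtures with $K$ and $L$ components. Assume that the first representation is separated. Assume also that the second is separated or that $L<2K$. Then $G=AF+b$ for an invertible matrix $A$ and a vector $b$.*

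The proofs of Theorems 2.2–2.5 use Gaussianity only to obtain such an affine relation, and affine maps preserve analyticity and separation. These theorems therefore also hold within the class of models with analytic functions and separated mixture errors, with $\varepsilon$ transformed into $A\varepsilon$. The number of components need not be known.

## 5. Conclusion

For additive mechanisms with Gaussian errors, all equivalent models arise by linear recombination of the structural equations. Feedback, hidden confounding and unknown monotone scales create no other ambiguity. Identifiability questions for this class thus reduce to linear algebra, and under Assumption 2.1 they can be answered from the graph.

Exact characterizations for arbitrary error distributions and for interacting parents remain open. Example 2.2(b) shows that the latter must allow rotations that vary with $x$.

## Appendix

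The proofs follow the order of the main text. Theorem 2.1 rests on Lemmas A.1 and A.2, which are proved at the end of Section A.1. It implies Theorem 2.2, from which the other results of Section 2 follow. Theorem 3.1 uses Theorem 2.4. Theorem 4.1 uses Theorem 2.1 and Lemma A.3.

### A.1. Proof of uniqueness up to rotation (Theorem 2.1)

The vector $X$ has a positive continuous density, and (2.2) holds at every $x$. Each determinant in (2.2) has constant sign.

**Step 1: The exponent has no interactions.** Let $i\ne j$ and fix all coordinates other than $x_i$ and $x_j$. By additivity, $\|F\|^2-\|G\|^2$ and both determinants are finite sums of products $a(x_i)b(x_j)$ of $C^1$ functions. Lemma A.1, applied to (2.2), gives $\partial_i\partial_j(\|F\|^2-\|G\|^2)=0$. Since $\partial_i\partial_jF=\partial_i\partial_jG=0$, this means
$$\partial_iF\cdot\partial_jF=\partial_iG\cdot\partial_jG\qquad\text{on }\mathbb R^p,\quad i\ne j.\tag{A.1}$$

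**Step 2: Removing the common part.** Let
$$N=\{(a,b)\in\mathbb R^p\times\mathbb R^p:\ a\cdot F\equiv b\cdot G\}.$$
Comparing the variances of $a\cdot F(X)$ and $b\cdot G(X)$ gives $\|a\|=\|b\|$ on $N$. So $N$ is the graph of a linear isometry between two subspaces of $\mathbb R^p$, say of dimension $p-r$.

After multiplying $F$ and $G$ by suitable orthogonal matrices, we may assume that $N=\{((c,0),(c,0)):c\in\mathbb R^{p-r}\}$. Then
$$F=(H,\bar F),\qquad G=(H,\bar G),$$
where $\bar F$ and $\bar G$ take values in $\mathbb R^r$, and the $2r$ coordinates of $Z=(\bar F,\bar G)$ are linearly independent functions. It suffices to prove that $r=0$. Suppose that $r\ge1$.

Equip $\mathbb R^r\times\mathbb R^r$ with the nondegenerate symmetric form
$$B((a,b),(a',b'))=a\cdot a'-b\cdot b'.$$
Let $E_i$ be the span of all values of $\partial_iZ$. The contributions of $H$ cancel in (A.1), and $x_i$ and $x_j$ vary independently. Hence the spaces $E_i$ are pairwise $B$-orthogonal.

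All values of $Z$ lie in the affine space $Z(0)+\sum_iE_i$, which contains $\mathbb EZ(X)=0$. Since these values span $\mathbb R^{2r}$, we get $\sum_iE_i=\mathbb R^{2r}$. A vector of $E_i$ that is orthogonal to $E_i$ is then orthogonal to everything, hence zero. It follows that $B$ is nondegenerate on each $E_i$ and that
$$\mathbb R^{2r}=\bigoplus_iE_i,\qquad E_i=\Big(\sum_{j\ne i}E_j\Big)^{\perp_B}.\tag{A.2}$$

The $E_i$-component of $Z(x)$ has zero derivative in $x_j$ for $j\ne i$. We denote it by $\xi_i(x_i)$. Thus $Z(x)=\sum_i\xi_i(x_i)$, and the values of $\xi_i'$ span $E_i$. As a linear image of $Z(X)$, the vector $\xi_i(X_i)$ is integrable and centered.

Let $\rho_i$ be the positive continuous density of $X_i$ given by Lemma A.2, and put
$$m_i(t)=\mathbb E[\xi_i(X_i)1\{X_i>t\}].$$
Then $m_i'=-\rho_i\xi_i$, and $m_i(t)\to0$ as $t\to\pm\infty$. Subtracting the formulas of Lemma A.2 for $F$ and for $G$ gives $B(\xi_i'(t),\mathbb E[Z(X)1\{X_i>t\}])=0$. By the orthogonality of the spaces $E_j$, this reduces to
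$$B(\xi_i'(t),m_i(t))=0\qquad\text{for all }t.\tag{A.3}$$

**Step 3: Counting dimensions.** We claim that no $E_i$ is a line. Otherwise $\xi_i=ue$ and $m_i=\nu e$ for scalar functions $u,\nu$ and a vector $e$ with $B(e,e)\ne0$. By (A.3), $u'\nu\equiv0$.

On a maximal open interval where $\nu\ne0$, the function $u$ is constant, so $\nu$ is monotone there because $\nu'=-\rho_iu$. But $\nu$ tends to zero at both ends of that interval, whether they are finite or not. So no such interval exists. Hence $\nu\equiv0$ and $u\equiv0$, which contradicts $E_i\ne0$.

By (A.2), at most $r$ of the spaces $E_i$ are therefore nonzero. On the other hand, $\mathrm D\bar F$ has rank $r$, and its $i$th column vanishes if $E_i=0$. So exactly $r$ of the spaces are nonzero, say $E_1,\dots,E_r$, and each of them is a plane.

In particular, $\bar F$ and $\bar G$ depend only on $x_1,\dots,x_r$. Both determinants in (2.2) then contain the factor $\det(\partial_{r+1}H,\dots,\partial_pH)$, which cancels. Write $\pi(a,b)=a$, $\tilde\pi(a,b)=b$ and $h_i=B(\xi_i,\xi_i)$. With a constant sign, we obtain
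$$\frac{\det(\pi\xi_1'(x_1),\dots,\pi\xi_r'(x_r))}{\det(\tilde\pi\xi_1'(x_1),\dots,\tilde\pi\xi_r'(x_r))}=\pm\prod_{i=1}^re^{h_i(x_i)/2}.\tag{A.4}$$
Neither determinant vanishes. In particular, $\xi_i'$ has no zero for $i\le r$.

**Step 4: No $h_i$ with $i\le r$ is constant.** Suppose that $h_i$ is constant. Then $B(\xi_i',\xi_i)=0$. Together with (A.3), this places $\xi_i(t)$ and $m_i(t)$ on the same line, namely the orthogonal complement of $\xi_i'(t)$ in the plane $E_i$.

Since $\xi_i\not\equiv0$, there is an open interval on which $m_i\ne0$. There $m_i'=-\rho_i\xi_i$ is a multiple of $m_i$, so $m_i$ stays on a fixed line $\mathbb Re$. The same then holds for $\xi_i$ and $\xi_i'$, and (A.3) gives $B(e,e)=0$. The constant value of $h_i$ is therefore zero.

The null vectors of $E_i$ form two lines, and $\xi_i$ takes all its values on them. Near any $t$ with $\xi_i(t)\neq0$, it stays on one line, so $\xi_i'(t)$ is null. The zeros of $\xi_i$ are isolated because $\xi_i'\ne0$, so by continuity $\xi_i'$ is null everywhere. Being continuous and nowhere zero, $\xi_i'$ stays on one of the two lines. This contradicts the fact that its values span $E_i$.

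**Step 5: One component of $\bar F$ depends on a single variable.** Fix $i\le r$ and let $y=(x_j)_{j\le r,\,j\ne i}$. Replacing $\xi_i'(x_i)$ by a variable vector of $E_i$ in the numerator and denominator of (A.4) defines nonzero linear forms $\ell_y$ and $\tilde\ell_y$ on $E_i$. They satisfy
$$\frac{\ell_y(\xi_i'(t))}{\tilde\ell_y(\xi_i'(t))}=c(y)\,e^{h_i(t)/2},\qquad c(y)\ne0.$$
By Step 4, $\ell_y$ and $\tilde\ell_y$ are not proportional. Comparing $y$ with $0$ shows that
$$c(y)\,\ell_0\,\tilde\ell_y=c(0)\,\ell_y\,\tilde\ell_0\tag{A.5}$$
holds at all vectors $\xi_i'(t)$. These vectors meet infinitely many lines of $E_i$, because $\xi_i'$ is continuous, nowhere zero and not confined to a line. Both sides of (A.5) are quadratic forms on a plane, so (A.5) holds on all of $E_i$.

Let $k_i$ span the kernel of $\ell_0$. Then $\tilde\ell_0(k_i)\ne0$, and (A.5) gives $\ell_y(k_i)=0$ for every $y$. By multilinearity,
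$$\det(\pi w_1,\dots,\pi w_r)=0\quad\text{whenever all }w_j\in E_j\text{ and }w_i=k_i\text{ for some }i.\tag{A.6}$$

The vectors $b_j=\pi\xi_j'(0)$ form a basis of $\mathbb R^r$, and $\xi_j'(0),k_j$ form a basis of $E_j$. Write $\pi k_j=\sum_iQ_{ij}b_i$. In (A.6), take $w_j=k_j$ for $j$ in a nonempty set and $w_j=\xi_j'(0)$ otherwise. This shows that every principal minor of $Q$ vanishes.

It follows that $Q$ has a zero row. Otherwise, the graph with an arrow $i\to j$ whenever $Q_{ij}\ne0$ would contain a directed cycle, possibly a loop. A shortest such cycle has no further arrows between its vertices. The corresponding principal minor would then be, up to sign, a product of nonzero entries.

Let row $i$ be zero, and let $a\in\mathbb R^r$ be a unit vector orthogonal to all $b_j$ with $j\ne i$. Then $a$ is orthogonal to $\pi E_j$ for all $j\ne i$. By (A.2), the vector $e=(a,0)$ lies in $E_i$, and $B(e,e)=1$.

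**Step 6: The contradiction.** Choose $e^*\in E_i$ with $B(e,e^*)=0$ and $B(e^*,e^*)=-\kappa$, where $\kappa\in\{1,-1\}$. Write $\xi_i=ue+ve^*$. Then
$$u(x_i)=B(e,Z(x))=a\cdot\bar F(x).$$
So $u(X_i)$ is standard normal, and $u'$ has no zero because $\mathrm D\bar F$ has rank $r$. Replacing $a$ by $-a$ if necessary, we assume $u'>0$. With $\varphi$ the standard normal density,
$$\rho_i=u'\varphi(u),\qquad \mathbb E[u(X_i)1\{X_i>t\}]=\varphi(u(t)).$$

Put $\nu(t)=\mathbb E[v(X_i)1\{X_i>t\}]$. Equation (A.3) now reads $\rho_i=\kappa v'\nu$, so $v'$ and $\nu$ have no zeros. Moreover,
$$\nu'=-\rho_iv=-\kappa vv'\nu,\qquad\text{and hence}\qquad \nu=Ce^{-\kappa v^2/2}\quad\text{with }C\ne0.$$
Since $\nu$ tends to zero at $\pm\infty$, we must have $\kappa=1$ and $|v|\to\infty$ at both ends. Thus $v$ is a monotone bijection of $\mathbb R$, and $\rho_i=Cv'e^{-v^2/2}$. This says that $v(X_i)$ is standard normal.

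There is only one continuous increasing function that transforms $X_i$ into a standard normal variable. Hence $v=u$ or $v=-u$, and $\xi_i$ stays on a line. This contradicts $\dim E_i=2$. We conclude that $r=0$. ∎

**Lemma A.1.** *Let $I,J$ be open intervals. Let each of $u,U,V:I\times J\to\mathbb R$ be a finite sum of products $a(s)b(t)$, with $a\in C^1(I)$ and $b$ continuous. If $V$ has no zero and $e^u=U/V$, then $u(s_1,t)-u(s_0,t)$ is constant in $t$ for all $s_0,s_1\in I$.*

*Proof.* We use three standard facts [2, Chapter 2]. The image of a semialgebraic set under a rational map defined on it is semialgebraic. A semialgebraic subset of $\mathbb R$ is finite or contains an interval. The graph of a semialgebraic function on an interval lies in the zero set of a nonzero polynomial.

Collect all factors that depend on $t$ in one continuous curve $b:J\to\mathbb R^d$. Then
$$u=\alpha(s)\cdot b(t),\qquad U=\beta(s)\cdot b(t),\qquad V=\delta(s)\cdot b(t)$$
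for $C^1$ curves $\alpha,\beta,\delta$. Logarithmic differentiation in $s$ shows that $b(J)$ lies in the set $W$ of all $z\in\mathbb R^d$ such that
$$(\alpha'(s)\cdot z)(\beta(s)\cdot z)(\delta(s)\cdot z)=(\beta'(s)\cdot z)(\delta(s)\cdot z)-(\beta(s)\cdot z)(\delta'(s)\cdot z)$$
for every $s\in I$. These are polynomial equations in $z$. By Hilbert's basis theorem, finitely many of them define $W$.

Fix $s_0<s_1$ and $t_0$. Choose a ball $\Omega$ around $b(t_0)$ on which $\beta(s)\cdot z$ and $\delta(s)\cdot z$ are nonzero for all $s\in[s_0,s_1]$. For $z\in W\cap\Omega$, divide the equation by their product and integrate over $s$. With $\lambda(z)=(\alpha(s_1)-\alpha(s_0))\cdot z$, this gives
$$e^{\lambda(z)}=\frac{(\beta(s_1)\cdot z)(\delta(s_0)\cdot z)}{(\beta(s_0)\cdot z)(\delta(s_1)\cdot z)}.$$
So the graph of the exponential function over $\lambda(W\cap\Omega)$ is semialgebraic. The exponential function satisfies no nontrivial polynomial equation on any interval, so $\lambda(W\cap\Omega)$ is finite.

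The continuous function $\lambda(b(t))=u(s_1,t)-u(s_0,t)$ is therefore constant near $t_0$. As $t_0$ was arbitrary, it is constant on $J$. ∎

The second lemma is an application of Stein's integration by parts formula [19].

**Lemma A.2.** *Let $F=\sum_i\gamma_i(x_i)$ be an additive diffeomorphism with $F(X)\sim\mathcal N(0,\mathrm{Id})$. Then $X_i$ has the positive continuous density*
$$\rho_i(t)=\gamma_i'(t)\cdot\mathbb E[F(X)1\{X_i>t\}].$$

*Proof.* Let $\psi$ be continuous with compact support, and put $w(t)=\int_{-\infty}^t\psi(s)\gamma_i'(s)\,ds$. Define $Y(z)=w(x_i)$, where $x=F^{-1}(z)$. This is a bounded $C^1$ vector field, and
$$\operatorname{div}Y(z)=\psi(x_i)\,e_i^t\,\mathrm DF(x)^{-1}\gamma_i'(x_i)=\psi(x_i).$$
Since $Y$ and its divergence are bounded, integration by parts against the standard Gaussian density is justified by a smooth cutoff. Together with Fubini's theorem, it gives
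$$\mathbb E\psi(X_i)=\mathbb E[w(X_i)\cdot F(X)]=\int\psi(t)\rho_i(t)\,dt.$$
So $\rho_i$ is a density of $X_i$. It is continuous because $X_i$ has no atoms.

Integrating the joint density over a unit cube in the other coordinates gives a positive continuous function of $t$. This function is a lower bound for $\rho_i$ almost everywhere, hence everywhere. ∎

### A.2. Proof of the functional characterization (Theorem 2.2 and Corollary 2.1)

*Proof of Theorem 2.2.* Let $(\tilde R,\tilde\mu,\tilde\Sigma)$ also generate $\mathbb P$. Apply Theorem 2.1 to $\Sigma^{-1/2}(R-\mu)$ and $\tilde\Sigma^{-1/2}(\tilde R-\tilde\mu)$. This gives $\tilde R-\tilde\mu=A(R-\mu)$ for an invertible $A$, and hence $\tilde\Sigma=A\Sigma A^t$. Evaluating at $x=0$ gives $\tilde\mu=A\mu$, so $\tilde R=AR$. The diagonal entries of $A\,\mathrm DR$ are the functions $\tilde g_j'$, which have no zeros.

Conversely, let $A$ be invertible. Then $AR$ is an additive diffeomorphism with $AR(0)=0$ and $AR(X)\sim\mathcal N(A\mu,A\Sigma A^t)$. Each of its coordinates is uniquely a sum of univariate functions that vanish at zero. These summands define $\tilde g_j$, $\tilde f_{j,i}$ and a graph. The result is a post-nonlinear ASEM exactly when no $\tilde g_j'$ has a zero, and an ASEM exactly when all $\tilde g_j'\equiv1$. Writing out $(A\,\mathrm DR)_{jj}$ gives (2.1). ∎

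*Proof of Corollary 2.1.* We may assume that $f_{2,1}$ is nonlinear. Then (2.1) with $j=1$ forces $A_{12}=0$ and $A_{11}=1$. In case (a), the same argument applies to the second row. In case (b), we have $0=(A\Sigma A^t)_{12}=A_{21}\Sigma_{11}$, and then (2.1) gives $A_{22}=1$. In both cases $A=\mathrm{Id}$. ∎

### A.3. Proof of the characterization via causal orderings (Theorem 2.3)

Relabel the variables so that $\sigma$ is the identity.

Suppose that an acyclic model with this ordering generates $\mathbb P$, and compute $\mathcal V$ from its residual map $R$. The matrix $\mathrm DR$ is lower triangular, and the first $i-1$ entries of $\partial_i^2R$ vanish. Hence
$$e_j^t(\mathrm DR)^{-1}\partial_i^2R=0\quad(j<i),\qquad e_i^t(\mathrm DR)^{-1}\partial_i^2R=g_i''/g_i'.\tag{A.7}$$
This proves necessity in (a) and (b).

Conversely, let $R$ be the residual map of any model for $\mathbb P$, and suppose that $i\le j$ for all $(i,j)\in\mathcal V$. Then $\partial_i^2R=\sum_{j\ge i}c_{ij}(x)\,\partial_jR$ with continuous coefficients. Consider the nowhere vanishing exterior product
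$$\omega_k=\partial_kR\wedge\dots\wedge\partial_pR.$$
It satisfies $\partial_i\omega_k=c_{ii}\omega_k$ for $i\ge k$ and $\partial_i\omega_k=0$ for $i<k$. Its direction is therefore constant, which means that $L_k=\mathrm{span}(\partial_kR,\dots,\partial_pR)$ does not depend on $x$.

Choose an invertible $A$ with $AL_k=\mathrm{span}(e_k,\dots,e_p)$ for all $k$. Then $A\,\mathrm DR$ is lower triangular and invertible, so its diagonal has no zeros. By Theorem 2.2, $AR$ defines the acyclic model required in (a).

If $\mathcal V$ also contains no pair $(i,i)$, then (A.7) shows that all functions $g_i$ of this model are linear. Rescaling the rows of $A$ gives the ASEM required in (b). ∎

### A.4. Proof of the graphical characterization (Theorems 2.4 and 2.5)

Let $AR$ be the residual map of an equivalent model, with graph $\tilde D$ and families $\tilde S_j$. We have
$$\partial_i(AR)_j=\sum_{k:\,i\in S_k}A_{jk}\,\partial_iR_k.$$
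By Assumption 2.1, the functions $\partial_iR_k$ in this sum are linearly independent. Therefore
$$\tilde S_j=\bigcup_{k:\,A_{jk}\ne0}S_k.\tag{A.8}$$

*Proof of Theorem 2.4.* Under Assumption 2.1, condition (2.1) is equivalent to
$$A_{jj}=1\quad\text{and}\quad A_{jk}=0\text{ for all }k\in\mathrm{ch}(j),\qquad j=1,\dots,p.\tag{A.9}$$

(a) By (A.8) and (A.9), $\tilde S_j\supseteq S_j$, so $\tilde D$ contains $D$. The entries of $\partial_i(AR)$ span the same space of functions as the entries of $\partial_iR$, and this space has dimension $1+|\mathrm{ch}(i)|$. So the second model satisfies Assumption 2.1 exactly when each node has as many children in $\tilde D$ as in $D$. This is equivalent to $\tilde D=D$.

(b) By (A.8), $\tilde D=D$ holds exactly when $A_{jk}\ne0$ implies $S_k\subseteq S_j$. For $k\ne j$, (A.9) says that $A_{jk}\ne0$ implies $j\notin S_k$. Together, these two conditions on $S_k$ mean $k\prec j$. Every matrix of the stated form is invertible, since it is unit triangular in any linear order that extends $\prec$. The last claim follows from
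$$(AR)_j=R_j+\sum_{k\prec j}A_{jk}R_k.$$

(c) Let $\tilde\varepsilon=A\varepsilon$ with $A$ as in (b), and let $T_j=\mathrm{span}\{\varepsilon_k:k\prec j\}$. Since $\prec$ is transitive and $A$ is unit triangular, the variables $\tilde\varepsilon_k$ with $k\prec j$ also span $T_j$. The requirement is thus that $\varepsilon_j+\sum_{k\prec j}A_{jk}\varepsilon_k$ be uncorrelated with $T_j$ for each $j$. As $\Sigma$ is positive definite, this has exactly one solution for each row of $A$. ∎

*Proof of Theorem 2.5.* Since $\det A\ne0$, there is a permutation $\tau$ with $A_{j,\tau(j)}\ne0$ for all $j$. By (A.8), $\tilde S_j\supseteq S_{\tau(j)}$. Summing cardinalities gives $|\tilde D|\ge|D|$.

If equality holds, then $j\in\tilde S_j=S_{\tau(j)}$ for all $j$. So either $\tau(j)=j$, or $j\to\tau(j)$ is an edge of $D$. ∎

### A.5. Proof of consistency (Theorem 3.1)

**The population score.** Let $R^0$ be the true residual map. Its inverse is Lipschitz, so $X$ has moments of all orders.

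By Hadamard's theorem, a $C^1$ map of $\mathbb R^p$ whose Jacobian has a uniformly bounded inverse is a diffeomorphism. Together with the Arzelà–Ascoli theorem, this shows that $\mathcal R_M$ is compact under locally uniform $C^2$ convergence. By dominated convergence, $\mathrm{Cov}(R(X))$ is continuous in $R$. It is positive definite because $R(X)$ has a density, so its eigenvalues are bounded away from zero on $\mathcal R_M$. The score $s$ is therefore continuous as well.

Let $\mathbb P_R$ be generated by the ASEM $(R,\mathbb ER(X),\mathrm{Cov}(R(X)))$. Its expected negative log-density under $\mathbb P$ is $s(R)+\frac p2\log(2\pi e)$. Hence
$$s(R)-s(R^0)=\mathrm{KL}(\mathbb P\,\|\,\mathbb P_R).$$
The maps with graph contained in $D'$ form a nonempty compact subset of $\mathcal R_M$. By Theorem 2.4(a), the minimum of $s$ on this subset equals $s(R^0)$ if $D'\supseteq D$, and is strictly larger otherwise. There are finitely many graphs, so the excess in the second case is at least some $\eta>0$.

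**Uniform convergence.** Setting $f_{j,i}=0$ for absent edges, define
$$d(R,\tilde R)=\max_{j\ne i}\sup_t\frac{|f_{j,i}'(t)-\tilde f_{j,i}'(t)|}{1+t^2}.$$
The derivatives $f_{j,i}'$ are bounded by $M$ and are $M$-Lipschitz. To approximate them within a constant multiple of $\delta$ in this metric, it suffices to approximate them uniformly within $\delta$ on $|t|\le\delta^{-1/2}$. The logarithm of the $\delta$-covering number of $(\mathcal R_M,d)$ is therefore $O(\delta^{-3/2})$.

The functions $R_j(x)$, $R_j(x)R_k(x)$ and $\log|\det\mathrm DR(x)|$ are Lipschitz in $R$ with respect to $d$, with constant $C(1+\|x\|^4)$. For the last one we use that $\mathrm DR(x)$ stays in a compact set of invertible matrices. The $L_2(\mathbb P)$-bracketing entropies of these classes are thus $O(\delta^{-3/2})$ [20, Theorem 2.7.11]. Their square roots are integrable at zero, so the classes are Donsker [20, Theorem 2.5.6]. With the eigenvalue bound above, this gives
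$$\Delta_n:=\sup_{R\in\mathcal R_M}|s_n(R)-s(R)|=O_P(n^{-1/2}).$$

With probability tending to one, $2\Delta_n<\lambda_n$ and $2\Delta_n+\lambda_n|D|<\eta$. The first inequality excludes all graphs that strictly contain $D$. The second excludes all graphs that do not contain $D$. ∎

### A.6. Proof for non-Gaussian errors (Theorem 4.1)

Let $\mathcal A$ be the ring of finite sums of products $a_1(x_1)\cdots a_p(x_p)$ of real-analytic functions on $\mathbb R$. It is an integral domain and is closed under partial differentiation. Call $u,v\in\mathcal A$ *similar* if $\partial_i\partial_j(u-v)\equiv0$ for all $i\ne j$.

Put $u_k=-\frac12(F-\theta_k)^t\Sigma_k^{-1}(F-\theta_k)$, and let $q_k$ be the probability density proportional to $|\det\mathrm DF|\,e^{u_k}$. Define $\tilde u_l$, $\tilde q_l$ and weights $\tilde w_l$ from $G$ in the same way. Computing the density of $X$ twice gives
$$\sum_{k=1}^Kw_kq_k-\sum_{l=1}^L\tilde w_l\tilde q_l\equiv0.$$
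The exponents belong to $\mathcal A$, and so do the absolute determinants because their signs are constant. By Lemma A.3 below, the terms in each similarity class sum to zero. By positivity, every class that contains some $u_k$ also contains some $\tilde u_l$.

For $i\ne j$ we have $\partial_i\partial_ju_k=-(\mathrm DF^t\,\Sigma_k^{-1}\,\mathrm DF)_{ij}$. Separation therefore means that $u_1,\dots,u_K$ lie in different classes. If the second representation is separated, or if $L<2K$, at least one of these classes contains exactly one $\tilde u_l$.

For this class, $w_kq_k=\tilde w_l\tilde q_l$, and integration shows that $q_k=\tilde q_l$. If $X'$ has this density, both $F(X')$ and $G(X')$ are nondegenerate Gaussian vectors. Standardizing them and applying Theorem 2.1 completes the proof. ∎

The elimination argument in the next lemma goes back to Borel's work on sums of exponentials [4].

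**Lemma A.3.** *Let $u_k,U_k\in\mathcal A$ satisfy $\sum_{k=1}^nU_ke^{u_k}\equiv0$. Then the sum over each similarity class of exponents vanishes.*

*Proof.* Consider the vector space of linear relations among $e^{u_1},\dots,e^{u_n}$ over the fraction field of $\mathcal A$. It is spanned by its nonzero elements of minimal support. So it suffices to show that the support $T$ of such an element lies in one similarity class.

Clearing denominators, write the relation as $\sum_{k\in T}V_ke^{u_k}=0$ with nonzero $V_k\in\mathcal A$. Differentiation in $x_i$ gives a relation with coefficients $\partial_iV_k+V_k\partial_iu_k$ and support in $T$. By minimality, it is a multiple of the first relation.

Choose an open box on which no $V_k$ vanishes. There, all functions $V_ke^{u_k}$ with $k\in T$ have the same logarithmic derivatives. For $k,l\in T$ it follows that $e^{u_k-u_l}=cV_l/V_k$ on the box, with a constant $c$. By Lemma A.1, $\partial_i\partial_j(u_k-u_l)$ vanishes on the box for $i\ne j$. By analyticity it vanishes everywhere. ∎
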